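\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Critical affine IFS on the integers]{Density of the orbits of critical affine IFS on the integers and Klarner's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the orbits of finite systems of integer maps $x\mapsto a_ix+b_i$ with $\sum_i1/a_i=1$. Erd\H{o}s and Graham asked whether such an orbit has positive density when the maps generate a free semigroup. The best known instance is Klarner's problem, which concerns the orbit of $1$ under $2x$, $3x+2$ and $6x+3$. We answer both questions in the negative. If two of the slopes are coprime, then every orbit has density zero, whatever the translations are. Moreover, the number of elements of Klarner's set up to $N$ has exact order $N/\sqrt{\log N}$. Both proofs exploit a common fixed point of two maps with multiplicatively independent slopes, a mechanism which B\'ar\'any, Kolossv\'ary, Rams and Simon used for self-conformal sets.
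\end{abstract}

\maketitle

\section{Informal Statement}

An \texttt{affine iterated function system (IFS) on the integers} is a finite list
\[
\cF=\{f_i(x)=a_ix+b_i\}_{i=1}^m,\qquad a_i,b_i\in\Z,\quad a_i\ge2 .
\]
The \texttt{orbit} $\cO(x_0)$ of $x_0\in\Z$ is the smallest set which contains $x_0$ and is mapped into itself by every $f_i$. We say that $\cF$ is
\begin{enumerate}[(i)]
\item \texttt{critical} if $\sum_{i=1}^m1/a_i=1$;
\item \texttt{free} if different words in $f_1,\dots,f_m$ give different maps, that is, if there are no exact overlaps;
\item an \texttt{exact cover} if the progressions $f_1(\Z),\dots,f_m(\Z)$ partition $\Z$.
\end{enumerate}

In a critical system the number of words with slope at most $N$ has order $N$. Thus there are just enough words for an orbit to have positive density, provided that they do not take the same value too often. Freeness excludes coincidences between words of equal slope. It says nothing about words of different slopes, and the question is whether these matter. The standard test case is the free critical system
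\begin{equation}\label{eq:klarner}
x\mapsto2x,\qquad x\mapsto 3x+2,\qquad x\mapsto 6x+3,
\end{equation}
and its orbit $\cK:=\cO(1)=\{1,2,4,5,8,9,10,14,15,16,\dots\}$, which we call \texttt{Klarner's set}.

\medskip
\noindent\textbf{Informal statement.} For critical systems, free or not,
\[
\text{two coprime slopes}\quad\Longrightarrow\quad\text{every orbit has density zero.}
\]
For Klarner's set, the proportion of integers up to $N$ which belong to it decays exactly like $(\log N)^{-1/2}$.

\section{Further motivation and main results}

These orbits were studied by Klarner and Rado \cite{KR}. Their paper contains a theorem of Erd\H{o}s which gives density zero when $\sum_i1/a_i<1$. Erd\H{o}s then asked about the critical system $2x+1$, $3x+1$, $6x+1$. Crampin and Hilton found that it is not free, and deduced that the orbit of $1$ has density zero. This led to the following two questions, whose history is told by Lagarias \cite{Lag}.

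\begin{enumerate}[(1)]
\item (Erd\H{o}s and Graham \cite{EG}, see also \cite{ST}.) Do the orbits of a free critical system have positive density?
\item (Klarner.) Does $\cK$ have positive density?
\end{enumerate}

Klarner \cite{Kl} proved that \eqref{eq:klarner} is free, and Kolpakov and Talambutsa \cite{KT} explained his criterion as a ping-pong argument. Guy included the second question in \cite{Guy1} and in \cite[E36]{Guy2}. The strongest results known to us are due to Shamazov and Talambutsa \cite{ST}. They showed that the orbits of a free critical system have at least $cN/(\log N)^{(m-1)/2}$ elements up to $N$, which gives $cN/\log N$ for $\cK$. They also showed that the orbits of an exact cover have positive density. For dimensions of such orbits and their $p$-adic counterparts, see Miao and Xu \cite{MX}.

\subsection{Systems with two coprime slopes}

A set $A\subset\Z$ has \texttt{Banach density zero} if $\sup_{n\in\Z}\#(A\cap[n,n+N])=o(N)$. Our first result is proved in Section~\ref{sec:coprime}.

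\begin{theorem}\label{thm:A}
Let $\cF$ be a critical affine IFS on the integers, two of whose slopes are coprime. Then every orbit of $\cF$ has Banach density zero.
\end{theorem}

The theorem applies to \eqref{eq:klarner}, so the answer to both questions is no. It also completes the picture for three maps.

\begin{cor}\label{cor:three}
Let $\cF$ be critical with $m=3$. If $\cF$ is free and its slopes are not $2,3,6$, then every orbit has positive lower density. Otherwise every orbit has Banach density zero.
\end{cor}

\begin{proof}
The possible slopes are $(2,3,6)$, $(3,3,3)$ and $(2,4,4)$. Theorem~\ref{thm:A} covers the first case, and Fact~\ref{fact:haar} below covers all systems which are not free. In the remaining cases put $a=3$ or $a=2$, respectively. There are at least $a^n/2$ words of slope $a^n$. By freeness their values at $x_0$ are distinct, and these values are $O(a^n)$.
\end{proof}

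\subsection{The size of Klarner's set}

Our second result is proved in Section~\ref{sec:klarner}, independently of the first.

\begin{theorem}\label{thm:B}
There are constants $c,C>0$ such that for every $N\ge2$,
\[
c\,\frac{N}{\sqrt{\log N}}\le\#(\cK\cap[1,N])\le C\,\frac{N}{\sqrt{\log N}} .
\]
\end{theorem}

\begin{remark}
In Theorem~\ref{thm:A}, coprimality cannot be weakened to multiplicative independence, as the exact cover $2x$, $6x+1$, $6x+3$, $6x+5$ shows. For $m\ge4$ we do not classify the systems in which any two slopes have a common factor.
\end{remark}

\subsection{The role of a common fixed point}

The idea behind both proofs comes from B\'ar\'any, Kolossv\'ary, Rams and Simon \cite{BKRS}. They perturb an overlapping conformal IFS until two compositions share a fixed point, with derivatives whose logarithms have irrational ratio. Arbitrarily many cylinders of comparable size then pile up at that point. This destroys weak separation and, in dimension less than one, makes the Hausdorff measure vanish.

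An integer system cannot be perturbed. Moreover, two generators of a free system never share a real fixed point, since they would commute. We find the common fixed point by changing the space.

For Theorem~\ref{thm:A}, suppose that $\gcd(a_1,a_2)=1$ and complete $\Z$ at the primes dividing $a_1$. There $f_1$ contracts to a fixed point, while suitable powers of $f_2$ tend to the identity and so fix that point in the limit. The resulting pile of cylinders is incompatible with positive density. For Theorem~\ref{thm:B} we work modulo one, where multiplications by $2$ and by $3$ both fix $0$. The irrationality of $\log3/\log2$ then prevents two trajectories from running side by side for ever without merging.

Other borrowed ideas are the following. Lemma~\ref{lem:fourier} is modelled on Tao's estimate for Syracuse random variables \cite{Tao}, and it uses the renewal theorem in the spirit of Li and Sahlsten \cite{LS}. Combining a well spread factor with a factor having Fourier decay is familiar from Shmerkin \cite{Sh}. The exponent $1/2$ in Theorem~\ref{thm:B} is that of coalescing random walks on the line \cite{BG}, although our walks are not independent.

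\section{Preliminaries}

The letters $c,C$ denote positive constants which may change from line to line. We write $\|x\|$ for the distance from $x$ to $\Z$, $v_p$ for the $p$-adic valuation, and $e(x)=e^{2\pi ix}$. From now on $\cF$ is critical.

\subsection{Symbolic notation}

For a word $w=w_1\dots w_k$ of length $|w|=k$, write
\[
f_w(x):=f_{w_1}\circ\dots\circ f_{w_k}(x)=a_wx+b_w .
\]
Then $b_w=\sum_{j<k}a_{w|j}b_{w_{j+1}}$, where $w|j$ is the prefix of length $j$. In particular,
\begin{equation}\label{eq:bw}
|b_w|\le a_w\max_i|b_i| .
\end{equation}
Let $\omega=\omega_1\omega_2\dots$ be independent random letters with $\PP(\omega_j=i)=1/a_i$. Thus $\omega$ begins with $w$ with probability $1/a_w$.

\subsection{The attractor in the completion}

Let $P$ be the set of primes dividing $a_1\cdots a_m$, and let $G:=\prod_{p\in P}\Z_p$, with Haar probability measure $\lambda_G$. Almost surely $a_{\omega|k}\to0$ in $G$. So $f_{\omega|k}(x)$ converges to a limit $Z$ which does not depend on $x\in G$. The law $\nu$ of $Z$ is therefore the only probability measure on $G$ with
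\begin{equation}\label{eq:stat}
\nu=\sum_{i=1}^m a_i^{-1}(f_i)_*\nu .
\end{equation}
The next fact is the usual volume argument for self-similar tiles.

\begin{fact}\label{fact:haar}
If some orbit does not have Banach density zero, then $\cF$ is free and $\nu\le C\lambda_G$.
\end{fact}

\begin{proof}
The sets $\Lambda_k:=\bigcup_{|w|=k}f_w(G)$ decrease to a compact set $\Lambda$ with $\Lambda=\bigcup_if_i(\Lambda)$. The set $\Lambda_k\cap\Z$ is periodic, has density $\lambda_G(\Lambda_k)$, and contains all but finitely many points of any orbit. Hence $\lambda_G(\Lambda)>0$.

We have $\lambda_G(f_w\Lambda)=\lambda_G(\Lambda)/a_w$ and $\sum_{|w|=k}1/a_w=1$. So the sets $f_w\Lambda$ with $|w|=k$ are disjoint up to null sets. If $u\ne v$ and $a_u=a_v$, then neither word is a prefix of the other. Therefore $f_u\Lambda\cap f_v\Lambda$ is null, and $f_u\ne f_v$. Finally, the normalised restriction of $\lambda_G$ to $\Lambda$ satisfies \eqref{eq:stat}, so it equals $\nu$.
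\end{proof}

\section{Coprime slopes, proof of Theorem \ref{thm:A}}\label{sec:coprime}

Throughout this section $\gcd(a_1,a_2)=1$. By Fact~\ref{fact:haar} we may assume that $\cF$ is free. Let $Q\subsetneq P$ be the set of primes dividing $a_1$. Let $H:=\prod_{p\in Q}\Z_p$, with Haar probability measure $\lambda$, and let $\mu$ be the projection of $\nu$ to $H$. It also satisfies \eqref{eq:stat}.

\begin{prop}\label{prop:open}
There are $c>0$ and a non-empty open subset of $H$ on which $\mu\ge c\lambda$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:A} assuming Proposition~\ref{prop:open}]
Let $O$ be the set of points having a neighbourhood on which $\mu\ge c\lambda$ for some $c>0$. It is open and non-empty, and $f_i(O)\subset O$ by \eqref{eq:stat}. The map $f_1$ contracts $H$ to its fixed point $z:=b_1/(1-a_1)\in H$. Hence $z$ lies in the closure of $O$.

The rational number $f_2(z)-z$ is not zero, because $f_1$ and $f_2$ do not commute. Furthermore,
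\[
f_2^t(z)=z+\frac{f_2(z)-z}{a_2-1}\,(a_2^t-1).
\]
The closure of $\{a_2^t:t\ge0\}$ in $H$ is a neighbourhood of $1$. Indeed, choose a power $u>1$ of $a_2$ with $u\equiv1\pmod{a_1^2}$. For $p\in Q$, the map $t\mapsto u^t$ extends to a continuous map of $\Z_p$ onto $1+(u-1)\Z_p$, and the positive integers are dense in $H$. It follows that the closure of $\{f_2^t(z):t\ge0\}$ is a neighbourhood of $z$, so it meets $O$.

Since $a_2$ is a unit of $H$, the map $f_2$ permutes the residue classes modulo every power of $a_1$. So $\{f_2^{-t}(z):t\ge1\}$ has the same closure, and it also meets $O$. By forward invariance, $f_2^{-1}(z)\in O$. In other words, $(f_2)_*\mu\ge c\lambda$ near $z$.

Put $B_n:=f_1^n(H)=z+a_1^nH$. For all large $n$, the terms $i=1,2$ of \eqref{eq:stat} give
\[
\mu(B_n)\ge a_1^{-1}\mu(B_{n-1})+c\,a_2^{-1}a_1^{-n}.
\]
Thus $\mu(B_n)/\lambda(B_n)=a_1^n\mu(B_n)\to\infty$. So $\nu\le C\lambda_G$ fails for every $C$, and Fact~\ref{fact:haar} completes the proof.
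\end{proof}

\subsection{Fourier decay}

Set
\[
\chi_p:=\sum_{i}\frac{v_p(a_i)}{a_i},\qquad \chi:=\sum_{p\in P}\chi_p\log p,\qquad \chi':=\sum_{p\in Q}\chi_p\log p .
\]
Then $\chi=\E\log a_{\omega_1}$ and $\chi'<\chi$. We fix $\theta\in(\chi'/\chi,1)$.

The characters of $H$ are $x\mapsto e(\xi x)$ with $\xi\in\Z[1/a_1]/\Z$, and we write $\widehat\mu(\xi)=\int e(\xi x)\,d\mu(x)$. If $\xi$ has reduced denominator $q$, its \texttt{height} is $\max_{p\in Q}v_p(q)/\chi_p$. If the height is $N$, then $q\le e^{\chi'N}$. Let $M(N)$ be the supremum of $|\widehat\mu(\xi)|$ over all $\xi$ of height at least $N$.

\begin{lemma}\label{lem:fourier}
For every $d>0$ we have $M(N)=O_d(N^{-d})$.
\end{lemma}

\begin{proof}
Let $\xi$ have large height $N$, and put $T:=\lfloor\theta N/2\rfloor$ and $\gamma:=(1-\theta)/2$. Group the letters of $\omega$ into consecutive pairs and write $A_t:=a_{\omega|2t}$. Let $\Delta:=b_{12}-b_{21}$, which is not zero by freeness, and put $x_t:=\Delta A_t\xi\in\R/\Z$.

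Condition on the first $T$ pairs as unordered pairs. This determines $A_0,\dots,A_T$, and the orders within the pairs remain independent and uniform. Hence
\[
|\widehat\mu(\xi)|\le\E\big[\Pi\cdot|\widehat\mu(A_T\xi)|\big],\qquad
\Pi:=\prod_{\substack{0\le t<T\\ \{\omega_{2t+1},\omega_{2t+2}\}=\{1,2\}}}|\cos\pi x_t| .
\]
By Hoeffding's inequality, $A_T\xi$ has height at least $\gamma N$ outside an event of probability $Ce^{-cN}$. We claim that
\begin{equation}\label{eq:Pi}
\E\,\Pi\to0\quad\text{as }N\to\infty,\text{ uniformly in }\xi .
\end{equation}
Given this, $M(N)\le\frac12\gamma^dM(\gamma N)+Ce^{-cN}$ for all large $N$. By iteration, $N^dM(N)$ is bounded.

It remains to prove \eqref{eq:Pi}. At each step $x_t$ is multiplied by an integer in $[4,a^2]$, where $a:=\max_ia_i$. Call a time $t$ \texttt{good} if $\|x_t\|>1/(2a^2)$. If $t$ is not good, then
\begin{equation}\label{eq:grow}
\|x_{t+1}\|\ge4\|x_t\| .
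\end{equation}
At a good time, the next pair is $\{1,2\}$ with conditional probability $2/(a_1a_2)$, and it then contributes a factor at most $\cos(\pi/(2a^2))$. So for every $n$,
\[
\E\,\Pi\le(1-c)^n+\PP(\text{fewer than $n$ good times in }[0,T)).
\]
Fix $n$ and $\varepsilon>0$. We show that the last probability is at most $2\varepsilon$ for large $N$.

Let $Y_K$ be the set of starting points $y\in\R$ from which every possible sequence of multipliers produces $n$ good times within $K$ steps. These sets are open, symmetric, $1$-periodic and increasing in $K$. An irrational $y$ never reaches $0$ modulo one, so by \eqref{eq:grow} it has infinitely many good times along every sequence. By K\"onig's lemma, it belongs to some $Y_K$.

For $0<x<1$, let $y(x)$ be the first term of the sequence $(A_tx)_{t\ge0}$ which is at least $1$. The walk $\log A_t$ is non-arithmetic, because $\log a_1/\log a_2$ is irrational. By the renewal theorem \cite[Chapter XI]{Fe}, the overshoot $\log y(x)$ converges in law, as $x\to0$, to an absolutely continuous distribution. Since the sets $Y_K$ are open and exhaust the irrationals, there are $K$ and $r\in(0,1)$ such that
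\begin{equation}\label{eq:renewal}
\PP(y(x)\in Y_K)\ge1-\varepsilon\qquad\text{for all }0<x\le r .
\end{equation}

Put $K':=n(\lceil\log_4(1/r)\rceil+1)$. By \eqref{eq:grow}, either there are $n$ good times up to time $K'$, or there is a first $t\le K'$ with $\|x_t\|\le r$. In the second case $x_t\ne0$ if $N$ is large, since $\Delta A_t$ is bounded. Hence $\|x_t\|\ge e^{-\chi'N}$. We restart the walk at this stopping time and apply \eqref{eq:renewal} with $x=\|x_t\|$. Since $\theta\chi>\chi'$, the law of large numbers shows that $y(x)$ is reached in fewer than $T-K'-K$ further steps with probability at least $1-\varepsilon$, for large $N$. This proves \eqref{eq:Pi}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:open}}

We show that a part of $\mu$ has a continuous density. Fix a small $\varepsilon>0$. Cut $\omega$ into consecutive blocks of lengths $1,2,3,\dots$. Call a block $w$ \texttt{typical} if
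\[
\big|v_p(a_w)-\chi_p|w|\big|\le\varepsilon|w|\qquad\text{for all }p\in P .
\]
The $t$-th block fails to be typical with probability at most $Ce^{-ct}$. So for a suitable $t_0$, the event $\Omega$ that all blocks from the $t_0$-th on are typical has probability at least $1/2$. Let $\mu'\le\mu$ be the image in $H$ of $\PP|_\Omega$ under $Z$. Put
\[
n_N:=\prod_{p\in Q}p^{\lfloor N\chi_p\rfloor},\qquad h_N(x):=n_N\,\mu'(x+n_NH).
\]
It is enough to prove that
\begin{equation}\label{eq:cauchy}
\|h_{N+1}-h_N\|_\infty=O(N^{-2}).
\end{equation}
Indeed, $h_N$ then converges uniformly to a continuous density of $\mu'$, and this density is not identically zero.

Write $n=n_{N+1}$ and $n'=n_N$. For a positive integer $A$, let $A_Q:=\prod_{p\in Q}p^{v_p(A)}$. Split $\omega=uv\omega'$ at boundaries of blocks, so that
\[
|u|=\theta N+O(\sqrt N),\qquad |v|=\theta(1-\theta)N+O(\sqrt N).
\]
Recall that $\theta\chi>\chi'$. If $\varepsilon$ was chosen small enough and $N$ is large, then on $\Omega$ the slopes $A=a_u$ and $B=a_v$ satisfy
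\begin{equation}\label{eq:AB}
A\ge n,\qquad B\ge n/A_Q,\qquad v_p(n')-v_p(AB)\ge\tfrac12(1-\theta)^2\chi_pN\quad(p\in Q).
\end{equation}

There are at most $(N+1)^{2m}$ possible pairs $(A,B)$. The contribution of one pair to $\mu'$ is
\[
\eta_1*A_*\zeta,\qquad\text{where }\ \zeta:=\eta_2*B_*\mu'',\quad \eta_1:=\frac1A\sum_u\delta_{b_u},\quad\eta_2:=\frac1B\sum_v\delta_{b_v}.
\]
Here $A_*$ is the push-forward under multiplication by $A$. The sums run over the words of the given lengths and slopes which are allowed by $\Omega$. The measure $\mu''$ comes from the tail $\omega'$, and differs from $\mu$ by $O(e^{-c\sqrt N})$ in total variation.

By freeness and \eqref{eq:bw}, the numbers $b_u$ are distinct integers of size $O(A)$. As $A\ge n$, the measure $\eta_1$ gives mass at most $C/n$ to each class modulo $n$. In the same way, $\eta_2$ gives mass at most $CA_Q/n$ to each class modulo $n/A_Q$. Its total mass is at most $1$, so Parseval's identity gives
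\begin{equation}\label{eq:parseval}
\sum_{\xi:\ (n/A_Q)\xi=0}|\widehat{\eta_2}(\xi)|^2\le C .
\end{equation}

For a measure $\eta$ on $H$, put
\[
\nabla_{n,n'}\eta(x):=n\,\eta(x+nH)-n'\eta(x+n'H)=\sum_{\xi:\ n\xi=0,\ n'\xi\ne0}\widehat\eta(\xi)e(-\xi x).
\]
We use in turn the bound on $\eta_1$, the divisibility $A_Q\mid n'$, and the Cauchy--Schwarz inequality with \eqref{eq:parseval}:
\begin{align*}
\|\nabla_{n,n'}(\eta_1*A_*\zeta)\|_\infty
&\le C\|\nabla_{n,n'}(A_*\zeta)\|_{L^1(\lambda)}
=C\|\nabla_{n/A_Q,\,n'/A_Q}\,\zeta\|_{L^1(\lambda)}\\
&\le C\sup\big\{|\widehat{\mu''}(B\xi)|:\ (n'/A_Q)\xi\ne0\big\}.
\end{align*}
By \eqref{eq:AB}, every $B\xi$ in the supremum has height at least $\frac12(1-\theta)^2N$. Summing over $(A,B)$ yields
\[
\|h_{N+1}-h_N\|_\infty\le CN^{2m}\Big(M\big(\tfrac12(1-\theta)^2N\big)+e^{-c\sqrt N}\Big).
\]
Now \eqref{eq:cauchy} follows from Lemma~\ref{lem:fourier}. \qed

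\section{Klarner's set, proof of Theorem \ref{thm:B}}\label{sec:klarner}

For $y\ge0$ with fractional part $\{y\}$, define
\[
F(y):=\begin{cases}2y,&\{y\}\in[0,\frac12),\\ 6y,&\{y\}\in[\frac12,\frac23),\\ 3y,&\{y\}\in[\frac23,1).\end{cases}
\]
The three parts of $[n,n+1)$ are mapped onto the unit intervals starting at $2n$, $6n+3$ and $3n+2$. Therefore
\begin{equation}\label{eq:real}
\bigcup_{k\ge0}F^k[1,2)=\bigcup_{n\in\cK}[n,n+1).
\end{equation}

The \texttt{cylinders} of depth $0$ are the intervals $[n,n+1)$. Each cylinder splits, from left to right, into three cylinders of the next depth, in the proportions $\frac12,\frac16,\frac13$. On a cylinder $J$ of depth $k$, the map $F^k$ is multiplication by $1/|J|$, and its image is a cylinder of depth $0$. Let $\iota_J$ be the increasing affine map taking $[0,1)$ onto $J$. By considering the cylinders which contain the midpoint, we see that
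\begin{equation}\label{eq:twelve}
\text{an interval of length $\ell\le2$ contains a cylinder of length at least $\ell/12$.}
\end{equation}

On the group $\Gamma:=\{2^i3^j:i,j\in\Z\}$ consider the homomorphism
\begin{equation}\label{eq:tau}
\tau(2^i3^j):=4j-3i=-3\log_2(2^i3^j)+\kappa j,\qquad\kappa:=4+3\log_23 .
\end{equation}
It is chosen so that
\begin{equation}\label{eq:mean}
\tfrac12\tau(2)+\tfrac16\tau(6)+\tfrac13\tau(3)=0 .
\end{equation}

Fix $\rho\in\{3/2,3/4\}$. We call a cylinder \texttt{merged} if it is contained in a cylinder $J\subset[1,2)$ for which $\rho J$ is also a cylinder. For $y\in J$, the $F$-orbits of $y$ and $\rho y$ then meet at the point $y/|J|$.

\begin{prop}\label{prop:merge}
For $L\ge1$, the cylinders of depth $L$ in $[1,2)$ which are not merged have total length at most $C/\sqrt L$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:B} assuming Proposition~\ref{prop:merge}]
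We may assume that $N$ is a large integer.

\emph{Lower bound.} Choose $y$ uniformly in $[1,2)$, and let $J$ be the largest cylinder containing $y$ with $1/|J|\ge N$. Its depth is $O(\log N)$. By \eqref{eq:mean}, $\tau(1/|J|)$ is the value of a centred random walk at a stopping time, so its second moment is $O(\log N)$. By Chebyshev's inequality and \eqref{eq:tau}, with probability at least $1/2$ the number $1/|J|$ lies in a fixed set of $O(\sqrt{\log N})$ elements of $\Gamma\cap[N,6N)$. So for some $A\in[N,6N)$ there are at least $cA/\sqrt{\log N}$ cylinders of length $1/A$ in $[1,2)$. Each has the form $[n/A,(n+1)/A)$ with $n\in\cK$ and $n<12N$. This gives the lower bound.

\emph{Upper bound.} For $y\in[1,2)$, let $F_N(y)$ be the first point of the $F$-orbit of $y$ which is at least $N$. There is a finite partition of $[1,2)$ into intervals, on each of which $F_N$ is multiplication by a constant less than $6N$. Since $F(y)\ge2y$, it follows from \eqref{eq:real} that the image of $F_N$ contains $[n,n+1)$ for every $n\in\cK\cap[N,2N)$.

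Let $y^+$ be the one of $3y/2$ and $3y/4$ which lies in $[1,2)$. The map $y\mapsto y^+$ has no periodic points, and the fibres of $F_N$ are finite. So every non-empty fibre meets the set $E:=\{y:F_N(y)\ne F_N(y^+)\}$. Consequently
\[
\#(\cK\cap[N,2N))\le|F_N(E)|\le6N|E| .
\]
Let $L:=\lfloor\log_6(N/2)\rfloor$. If $y^+=\rho y$ and $y$ lies in a merged cylinder of depth $L$, then the orbits of $y$ and $y^+$ meet below $N$, so $y\notin E$. Proposition~\ref{prop:merge}, for both values of $\rho$, gives $|E|\le C/\sqrt{\log N}$. Summation over dyadic ranges finishes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:merge}}

We measure the distance between the two orbits by a martingale. By \eqref{eq:mean}, there is a continuous function $\Phi_k$ which vanishes at the integers and is affine with slope $\tau(1/|J|)$ on each cylinder $J$ of depth $k$. The functions $\Phi_k$ and $\Phi_{k+1}$ agree at the endpoints of these cylinders and differ by $O(2^{-k})$. Let $\Phi$ be their uniform limit.

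For an interval $U$ with endpoints $x<x'$, put $s(U):=(\Phi(x')-\Phi(x))/(x'-x)$. By construction, for every cylinder $J$ and every interval $U\subset[0,1]$,
\begin{equation}\label{eq:self}
s(J)=\tau(1/|J|),\qquad s(\iota_JU)=s(J)+s(U).
\end{equation}
Iterating this with $J=[0,\frac12)$ and with $J=[\frac23,1)$, we get for $0<h\le1$
\begin{equation}\label{eq:cusp}
s([0,h])=-3\log_2(1/h)+O(1),\qquad s([1-h,1])=4\log_3(1/h)+O(1).
\end{equation}
For an increasing affine map $g$, put $s_g(U):=s(gU)-s(U)$. This is the difference quotient over $U$ of the function $(\Phi\circ g)/g'-\Phi$. For a cylinder $J\subset[1,2)$, define
\[
D(J):=\tau(\rho)+s(\rho J)-s(J).
\]
Choose $y$ uniformly in $[1,2)$, and let $J_k$ be its cylinder of depth $k$. Since $D(J)$ is the difference quotient over $J$ of one fixed function, $D_k:=D(J_k)$ is a martingale.

We need four facts, which are proved in Subsection~\ref{sec:facts}. The first reflects that the two orbits cannot cross.

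\begin{fact}\label{fact:planar}
There is $C_0>0$ such that $D(J)\ge-C_0$ for every cylinder $J\subset[1,2)$.
\end{fact}

The next two say that the martingale keeps moving until the orbits merge. Write $|g-\mathrm{id}|:=\max_{0\le x\le1}|g(x)-x|$. Let $\mathcal G$ be the compact set of affine maps $g$ with $g'\ge1/12$ and $g[0,1]\subset[0,1]$.

\begin{fact}\label{fact:near}
There are $\varepsilon_0\in(0,\frac14)$ and $c>0$ with the following property. Let $g$ be affine, with $0<\varepsilon:=|g-\mathrm{id}|<\varepsilon_0$. Then $|s_g([\frac12,\frac23))|\le1$. Moreover, there are disjoint cylinders $U\subset[0,1)$, of total length at least $c$, each of which satisfies
\[
|U|\ge c\varepsilon,\qquad gU\subset[0,1],\qquad|s_g(U)|\ge3 .
\]
\end{fact}

\begin{fact}\label{fact:rigid}
There are $K$ and $c>0$ such that for every $g\in\mathcal G$ one can find cylinders $U,U'\subset[0,1)$ of depth at most $K$ with
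\[
\text{\rm(a)}\quad|s_g(U)-s_g(U')|>c\qquad\text{or}\qquad\text{\rm(b)}\quad|\iota_{U'}^{-1}\circ g\circ\iota_U-\mathrm{id}|<\varepsilon_0 .
\]
\end{fact}

The last fact controls the delay caused by elements of $\Gamma$ close to $1$. Put
\[
\psi(x):=1+\sum_{\substack{\sigma\in\Gamma\cap[1/2,2],\ \sigma\ne1\\|\tau(\sigma)-x|\le3}}\log\frac{2}{|\sigma-1|}.
\]

\begin{fact}\label{fact:dioph}
For $R\ge1$ we have $\int_{-C_0}^{R+1}\psi(x)\,dx\le CR$.
\end{fact}

\noindent\textbf{Step 1.} We claim that for every cylinder $J\subset[1,2)$ there is an integer $t(J)$ with
\begin{equation}\label{eq:time}
1\le t(J)\le C\inf\{\psi(x):|x-D(J)|\le1\},
\end{equation}
and a disjoint family of subcylinders $V\subset J$ with the following properties. They lie at most $t(J)$ levels below $J$, their total length is at least $c|J|$, and
\begin{equation}\label{eq:progress}
\text{each $V$ is merged or satisfies }|D(V)-D(J)|\ge c .
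\end{equation}
As $\psi\ge1$, it suffices to find a single such $V$ a bounded number of levels below $J$, whenever this is possible.

To cylinders $I\subset[1,2)$ and $I'$ we associate the map $g(x)=\iota_{I'}^{-1}(\rho\,\iota_I(x))$. Its slope is $\sigma=\rho|I|/|I'|\in\Gamma$, and it has the form $g(x)=\sigma(x+n)-n'$ with integers $n,n'$. By \eqref{eq:self},
\begin{equation}\label{eq:local}
D(\iota_IU)=\tau(\sigma)+s_g(U)\qquad\text{for cylinders }U\subset[0,1)\text{ with }gU\subset[0,1].
\end{equation}

Using \eqref{eq:twelve} twice, choose a cylinder $I'\subset\rho J$ and then a cylinder $I\subset\rho^{-1}I'$, so that $|I|\ge|J|/144$ and the associated map belongs to $\mathcal G$. Apply Fact~\ref{fact:rigid}. In case (a), by \eqref{eq:local}, one of $\iota_IU$ and $\iota_IU'$ satisfies \eqref{eq:progress}. In case (b), replace $I$ and $I'$ by $\iota_IU$ and $\iota_{I'}U'$. Now $I$ is still a bounded number of levels below $J$, and the associated map $g$ satisfies $\varepsilon:=|g-\mathrm{id}|<\varepsilon_0$.

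If $\sigma=1$, then $g$ is an integer translation, so $g=\mathrm{id}$. Thus $\rho I=I'$ and $I$ is merged.

If $\sigma\ne1$, then $\varepsilon\ge|\sigma-1|/2>0$ and Fact~\ref{fact:near} applies. We are done if $V=\iota_I[\frac12,\frac23)$ satisfies $|D(V)-D(J)|\ge1$. Otherwise $|\tau(\sigma)-D(J)|\le2$ by \eqref{eq:local}. Then $|D(\iota_IU)-D(J)|\ge1$ for all the cylinders $U$ given by Fact~\ref{fact:near}. The cylinders $\iota_IU$ lie at most $C+\log_2(2/|\sigma-1|)$ levels below $J$. Also, $\sigma$ occurs in the sum defining $\psi(x)$ whenever $|x-D(J)|\le1$. So \eqref{eq:time} holds, and the claim follows.

\medskip
\noindent\textbf{Step 2.} Put $R:=\sqrt L$. Let $W$ be the convex function on $[-C_0,\infty)$ with
\[
W(-C_0)=W'(-C_0)=0,\qquad W''=\psi\cdot\mathbf 1_{[-C_0,R+1]} .
\]
By Fact~\ref{fact:dioph}, $0\le W(x)\le CR(x+C_0)$. By Fact~\ref{fact:planar} we may define the submartingale
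\[
X_k:=W(D_k)+\mathbf 1_{\{J_k\text{ is merged}\}} .
\]
Suppose that $J$ has depth $k$, is not merged, and satisfies $D(J)\le R$. Then
\begin{equation}\label{eq:drift}
\E\big[X_{k+t(J)}-X_k\mid J_k=J\big]\ge c\,t(J).
\end{equation}
Indeed, in the case of Step 1 which gives a merged cylinder, $t(J)$ is bounded and the indicator supplies the gain. In the other cases consider
\[
W_J(x):=W(x)-W(D(J))-W'(D(J))(x-D(J)).
\]
This function is convex and non-negative. By \eqref{eq:time} and \eqref{eq:progress}, $W_J(D(V))\ge c\,t(J)$ for every $V$ in our family. Jensen's inequality on each $V$ gives $\E[W_J(D_{k+t(J)})\mid J_k=J]\ge c\,t(J)$. The linear term has mean zero, so \eqref{eq:drift} follows.

Let $k_0:=0$ and $k_{i+1}:=k_i+t(J_{k_i})$. Let $k_*$ be the first $k_i$ for which $J_{k_i}$ is merged, or $D_{k_i}>R$, or $k_i\ge L$. This is a bounded stopping time, so $\E D_{k_*}=D_0$. Summing \eqref{eq:drift}, we obtain
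\[
c\,\E k_*\le\E X_{k_*}\le CR(D_0+C_0)+1\le CR .
\]
Markov's inequality, applied to $D_{k_*}+C_0$ and to $k_*$, now gives
\[
\PP(J_L\text{ is not merged})\le\PP(D_{k_*}>R)+\PP(k_*\ge L)\le\frac CR+\frac{CR}L\le\frac C{\sqrt L}.
\]
This proves Proposition~\ref{prop:merge}. \qed

\subsection{Proof of the facts used in Proposition \ref{prop:merge}}\label{sec:facts}

\begin{proof}[Proof of Fact~\ref{fact:planar}]
Fix $y$ and represent $2^i3^jy$ by $(i,j)\in\Z^2$. The orbits of $y$ and $\rho y$ become polygonal paths with steps $(1,0)$, $(1,1)$ and $(0,1)$. The first starts at $(0,0)$, and the second at $(-1,1)$ or $(-2,1)$. If two such paths meet, then they share a vertex, and from there on they coincide.

Parametrise both paths by $\ell=i+j\log_23$. Their second coordinates $j_1(\ell)$ and $j_2(\ell)$ are $1$-Lipschitz. At $\ell=\max\{0,\log_2\rho\}$ we have $j_2\ge1>j_1$. Hence $j_2\ge j_1$ from then on.

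For small $r>0$, consider the partition into maximal cylinders of length at most $r$. Let $I$ and $I'$ be its members containing $y$ and $\rho y$. The points $y/|I|$ and $\rho y/|I'|$ are vertices of the two paths, and their parameters $\ell$ differ by $O(1)$. So \eqref{eq:tau} gives
\[
\tau(\rho)+s(I')-s(I)=\tau(\rho/|I'|)-\tau(1/|I|)\ge-C_0,
\]
with $C_0$ independent of $y$ and $r$. Let $\Phi^{(r)}$ be the piecewise affine interpolation of $\Phi$ on this partition. We have shown that $(\tau(\rho)+C_0)y+\Phi^{(r)}(\rho y)/\rho-\Phi^{(r)}(y)$ is non-decreasing on $[1,2]$. Now let $r\to0$.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:near}]
The first assertion follows from the continuity of $\Phi$. For the second, let $\delta>0$ be small. Consider an interval $U$ of length at least $\delta/600$ which lies within $2\delta$ of $\frac12$. By \eqref{eq:self} and \eqref{eq:cusp},
\[
s(U)=\begin{cases}-3\log_2(1/\delta)+O(1),&\text{if $U$ lies to the right of }\frac12,\\ \phantom{-}4\log_3(1/\delta)+O(1),&\text{if $U$ lies to the left of }\frac12,\end{cases}
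\]
with absolute implied constants. Fix $\delta$ so small that values of the two kinds always differ by at least $3$. We require $\varepsilon_0\le\delta/100$.

Partition $[0,1)$ into cylinders $V$ with $\varepsilon/\delta\le|V|\le6\varepsilon/\delta$. We have $|g(x)-x|\ge\varepsilon/2$ on a subinterval of $[0,1]$ of length $1/4$. The cylinders $V$ contained in it have total length at least $1/8$. For each of them, the map $g_V:=\iota_V^{-1}\circ g\circ\iota_V$ has slope in $[\frac12,2]$ and satisfies
\[
\delta/12\le|g_V(\tfrac12)-\tfrac12|\le\delta .
\]
By \eqref{eq:twelve}, there is a cylinder $U_V$ of length at least $\delta/288$ between $g_V^{-1}(\frac12)$ and $\frac12$. Then $U_V$ and $g_VU_V$ lie on opposite sides of $\frac12$, so $|s_{g_V}(U_V)|\ge3$. By \eqref{eq:self}, $s_g(\iota_VU_V)=s_{g_V}(U_V)$. The cylinders $\iota_VU_V$ have all the required properties.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:rigid}]
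For fixed $U$, $U'$ and $c$, both (a) and (b) are open conditions on $g$. By compactness, it is enough to prove the following: if $g\in\mathcal G$ and $s_g$ takes the same value on all cylinders in $[0,1)$, then $g$ maps some cylinder in $[0,1)$ onto a cylinder. For such $g$, the function $(\Phi\circ g)/g'-\Phi$ is affine on $[0,1]$. So $s_g$ takes the same value on all subintervals.

We first note that every interval $U\subset[0,1]$ satisfies
\begin{equation}\label{eq:lower}
s(U)\ge-3\log_2(1/|U|)-C .
\end{equation}
Indeed, $s(U)$ is the average of $s(J)$ over the maximal cylinders $J\subset U$, weighted by length, and $s(J)\ge-3\log_2(1/|J|)$ by \eqref{eq:tau}. Those $J$ with $|J|\le r$ lie within $6r$ of an endpoint of $U$. So the weighted average of $\log_2(|U|/|J|)$ is bounded, and \eqref{eq:lower} follows.

Next, $g$ maps left endpoints of cylinders to left endpoints of cylinders. Let $x\in[0,1)$ be a left endpoint and put $z=g(x)$. By \eqref{eq:self}, \eqref{eq:cusp} and the constancy of $s_g$,
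\[
s([z,z+h])=-3\log_2(1/h)+O(1)\qquad\text{as }h\to0 .
\]
On the other hand, let $J$ be any cylinder containing $z$. For small $h$ we have $[z,z+h]\subset J$. Then \eqref{eq:tau}, \eqref{eq:self} and \eqref{eq:lower} give
\[
s([z,z+h])\ge-3\log_2(1/h)+\kappa\,v_3(1/|J|)-C .
\]
So $v_3(1/|J|)$ is bounded over all cylinders $J$ containing $z$. Thus from some depth on, $z$ always lies in the leftmost subcylinder, which means that $z$ is a left endpoint. In particular, $g(0)$ and $g(\frac12)$ are rational, and so is $g'$.

Let $J'$ be a cylinder with left endpoint $g(0)$. Then $\iota_{J'}^{-1}(g(x))=\sigma x$ for a rational $\sigma>0$. We now use the common fixed point of $x\mapsto\sigma x$ and $x\mapsto2x$. By \eqref{eq:self}, the continuous function
\[
\varphi(h):=s([0,h])+3\log_2(1/h),\qquad 0<h\le1,
\]
satisfies $\varphi(h/2)=\varphi(h)$. Extend it to $(0,\infty)$ by this rule. Since $s_g$ is constant, $\varphi(\sigma h)-\varphi(h)$ is constant for small $h$, and hence for all $h$. This constant is zero because $\varphi$ is bounded.

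If $\log\sigma/\log2$ were irrational, then $\varphi$ would be constant. This would make $\Phi$ smooth on $(0,1)$, whereas its right derivative at $\frac12$ is $-\infty$ by \eqref{eq:self} and \eqref{eq:cusp}. So $\log\sigma/\log2$ is rational. As $\sigma$ is rational, it is an integer power of $2$. Therefore, for large $n$, the map $g$ takes the cylinder $[0,2^{-n})$ onto the cylinder $\iota_{J'}[0,\sigma2^{-n})$.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:dioph}]
Let $\alpha:=\log_23$. If $\sigma=2^i3^j\in[\frac12,2]$, then $|\tau(\sigma)-\kappa j|\le3$ and $|\sigma-1|\ge c\|j\alpha\|$. Each $j$ corresponds to at most three such $\sigma$, and the terms with $j=0$ are bounded. So it is enough to show that
\[
\sum_{1\le j\le R}\log\frac1{\|j\alpha\|}\le CR .
\]
Let $q$ be the largest denominator of a convergent of $\alpha$ with $q\le R$. For $1\le j\le R$ we have $\|j\alpha\|\ge\|q\alpha\|\ge c3^{-q}$, because $3^q$ differs from every power of $2$ by at least $1$. For any $q$ consecutive values of $j$, the points $j\alpha$ are $1/(2q)$-separated modulo one. Such a block therefore contributes at most $Cq+2\sum_{l=1}^q\log(2q/l)=O(q)$. At most $2R/q$ blocks cover $[1,R]$.
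\end{proof}

\end{document}
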